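\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vr}[1]{\mathrm{VR}(S^2;#1)}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\Or}{\mathrm{O}(3)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Vietoris--Rips complexes of the 2-sphere at all scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Vietoris--Rips complex $\vr{r}$ of the round $2$-sphere is homotopy equivalent to a finite CW complex for every $r>0$.
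This is the case $n=2$ of a conjecture of Adams, Bush, and Virk.
The proof builds a Morse--Bott theory that is valid at every scale.
The homotopy type can change only when $r$ is the common dihedral angle of a centrally symmetric convex polyhedron, and we describe the change in homology there.
The critical scales are well ordered.
In $(0,\pi)$ they can accumulate only at the critical scales $\frac{2\pi k}{2k+1}$ of the circle, and only from below.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Overview of the main results}

Give $S^n$ its geodesic metric $d$, of diameter $\pi$.
The simplices of $\mathrm{VR}(S^n;r)$ are the finite subsets of $S^n$ of diameter less than $r$.
Adams, Bush, and Virk conjecture that this complex always has the homotopy type of a finite CW complex~\cite[Conjecture~7.3]{ABV}.
They also ask where its homotopy type can change~\cite[Conjecture~1.4, Question~3]{ABV}, and they call for a Morse--Bott theory describing the changes~\cite[Section~2]{ABV}.
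We address all three problems for $n=2$.

\begin{theorem}\label{thm:finite}
For every $r>0$, the complex $\vr{r}$ is homotopy equivalent to a finite CW complex.
\end{theorem}

Call a finite set $\Sigma\subset S^2$ of diameter $r\in(0,\pi)$ \emph{critical} if there is a centrally symmetric $3$-polytope with the following two properties.
Its outer unit facet normals are the points of $\Sigma\cup(-\Sigma)$.
Its pairs of adjacent facets are exactly those with normals $x$ and $-y$, where $x,y\in\Sigma$ and $d(x,y)=r$.
All dihedral angles of such a polytope equal $r$.
For example, the regular tetrahedron is critical, and its polytope is the regular octahedron.
Put $r_k=\frac{2\pi k}{2k+1}$ for $k\ge0$.

\begin{theorem}\label{thm:first}
\begin{enumerate}
\item[(i)] For $k\ge0$ and $b<r_{k+1}$, only finitely many congruence classes of critical sets have diameter in $[r_k,b]$.
\item[(ii)] If $0<r<r'<\pi$ and no critical set has diameter in $[r,r')$, then $\vr{r}\hookrightarrow\vr{r'}$ is a homotopy equivalence.
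\end{enumerate}
\end{theorem}

Let $\Sigma$ be critical of diameter $r$, with symmetry group $\Gamma_\Sigma\subset\Or$.
Its \emph{link} is
\[\Lk(\Sigma)=\mathrm{VR}(A_\Sigma;r),\qquad A_\Sigma=\{y\in S^2: d(x,y)<r\text{ for all }x\in\Sigma\}.\]
Consider the infinitesimal motions of the points of $\Sigma$ that preserve, to first order, every distance equal to $r$.
Let $f(\Sigma)$ be the dimension of the space of these motions modulo rotations, and put $\mu(\Sigma)=|\Sigma|+f(\Sigma)$.

\begin{theorem}\label{thm:second}
Let $0<r<\pi$ and let $\varepsilon>0$ be sufficiently small.
The chain complex of the pair $(\vr{r+\varepsilon},\vr{r})$ is quasi-isomorphic to a filtered complex with one filtration quotient for each congruence class of critical sets $\Sigma$ of diameter $r$.
The homology of this quotient is the abutment of a spectral sequence, with twisted coefficients,
\begin{equation}\label{eq:ss}
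E^2_{ab}=H_a\big(\Or/\Gamma_\Sigma;\ \widetilde H_{b-\mu(\Sigma)}(\Lk(\Sigma))\big).
\end{equation}
Moreover, $\bigoplus_i\widetilde H_i(\Lk(\Sigma))$ is finitely generated.
\end{theorem}

Our finiteness result applies to all configurations at which the diameter is stationary to first order.
Let $\Lambda\subset(0,\pi)$ be the set of their diameters.

\begin{corollary}\label{cor:order}
The set $\Lambda$ is well ordered of order type $\omega^2$, and its accumulation points in $(0,\pi)$ are exactly $r_1,r_2,\dots$.
The homotopy type of $\vr{r}$ is constant between consecutive elements of $\Lambda$.
\end{corollary}

\subsection*{Why is finiteness at a fixed scale difficult?}

For $r<r'$, the inclusion $\vr{r}\hookrightarrow\vr{r'}$ factors up to homotopy through a finite complex.
This does not prevent infinitely many short bars, in higher and higher degrees, from passing through one scale.
Excluding them requires a bound on the number of points in a stationary configuration.
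No such bound holds just below $r_k$, and at $r_k$ itself there are stationary configurations of unbounded size.
We show that these are the only exceptions, and that the large configurations at $r_k$ do not affect the homology.

\subsection*{Outline}

Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:notation} sets up notation.
Section~\ref{sec:proof} reduces the theorems to three claims and then proves the claims.
Examples are in Section~\ref{sec:examples}, and open questions are in Section~\ref{sec:conclusion}.

\section{Related Work}\label{sec:related}

\subsection{Homotopy types and connectivity}

Adamaszek and Adams~\cite{AA} proved that $\mathrm{VR}(S^1;r)\simeq S^{2k+1}$ for $r_k<r\le r_{k+1}$.
To our knowledge, the circle was until now the only connected closed Riemannian manifold of positive dimension known to have finite Vietoris--Rips homotopy type at all scales.
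For higher spheres, the first change of homotopy type is studied in~\cite{Katz91,AAF,LMO}, and the coindex just beyond it in~\cite{LMW}.
The connectivity bounds of~\cite{ABV} show that infinitely many changes occur as $r\to\pi$.

\subsection{Stationary configurations}

Lov\'asz~\cite{Lovasz83} constructed strongly self-dual polytopes, and Katz~\cite{Katz89} studied critical sets of the diameter on $S^2$.
Katz proved that there are finitely many, up to congruence, below any bound smaller than $2\pi/3$; see also~\cite{KMW}.

The closest work is that of M\'emoli and Wang~\cite{MW}.
They prove that the Vietoris--Rips filtration of a compact metric space is constant on intervals without stationary diameters, and that a real-analytic manifold has finitely many bars in each fixed degree.
For $S^2$ they show that $2\pi/3$ is the first accumulation point of $\Lambda$, and that every $r_k$ with $k\ge 1$ is a limit from below of elements of $\Lambda$~\cite[Theorems~C and~D]{MW}.
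They leave open the location of the first accumulation point of accumulation points.
Corollary~\ref{cor:order} shows that for $S^2$ it is $\pi$.

\subsection{Sources of the methods}

As in~\cite{MW}, we compute homology through spaces of ordered tuples.
Morse theory for stresses appears in~\cite{BBK}, and links play a similar role in Zaremsky's discrete Morse theory~\cite{Zaremsky}.
Lemma~\ref{lem:polytope} is the classical Maxwell correspondence.
The induction in Lemma~\ref{lem:count} is modeled on bounds for the number of billiard collisions in a polyhedral angle~\cite{Sinai}.
Lemma~\ref{lem:rigid} combines Connelly's stress energy~\cite{Connelly} with a theorem of Lov\'asz~\cite{Lovasz01} and Izmestiev~\cite{Izmestiev}.
Lemma~\ref{lem:LG} is a Vietoris--Begle argument.

\section{Notation and conventions}\label{sec:notation}

Homology has integer coefficients, and $\widetilde H_{-1}(\emptyset)=\Z$.
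We call homology \emph{finitely generated} if its direct sum over all degrees is.
We use standard facts about semialgebraic sets~\cite{BCR}.

\subsection{Stresses and nets}

Fix $r\in(0,\pi)$, and put $\delta=\pi-r$ and $c=\cos\delta$.
Let $X\subset S^2$ be finite, of diameter at most $r$.
A \emph{contact} is a pair of points at distance exactly $r$.
A \emph{stress} is a nonzero system of weights $\omega_{xy}=\omega_{yx}\ge0$ on the contacts such that
\begin{equation}\label{eq:stress}
\sum_y\omega_{xy}(y+cx)=0\quad\text{for every }x\in X.
\end{equation}
A contact is \emph{stressed} if some stress is positive on it.
The endpoints of the positively weighted contacts of a stress form a \emph{stressed set}.
The largest stressed subset of $X$, possibly empty, is its \emph{core}.

The same definitions apply to tuples, with weights on pairs of labels.
Merging labels that occupy the same point turns a stress into a stress, and so does spreading each weight evenly over the labels.
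By Gordan's alternative, a set of contacts supports no stress exactly when some infinitesimal motion shortens all of them.
Thus $\Lambda$ is the set of diameters of stressed sets.

Summing~\eqref{eq:stress} shows that a stressed set has $0$ in its convex hull.
Hence $r\ge\arccos(-\frac13)$, and so $\delta<\frac54$ and $c>0$ whenever a stress exists.

Color $X$ red and $-X$ blue.
Points of opposite colors are at least $\delta$ apart.
A contact $\{x,y\}$ gives two geodesic \emph{arcs} $[x,-y]$ and $[y,-x]$ of length $\delta$.
Distinct arcs meet only at common endpoints, since otherwise exchanging their blue endpoints would give a red--blue distance below $\delta$.

The positively weighted arcs of a stress form its \emph{net}.
Equation~\eqref{eq:stress} says that the net is \emph{balanced}: at each vertex the weighted unit tangent vectors sum to zero.
A vertex is a \emph{corner} if its arcs in the net do not all lie on one great circle.

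By a \emph{polygon} we mean the vertex set of a regular odd polygon inscribed in a great circle and having diameter exactly $r$.
Polygons exist only when $r=r_k$ for some $k\ge1$.
A path of arcs joining a point to its antipode has an odd number $m$ of arcs, and $m\delta\ge\pi$.
If equality holds, then $X$ contains a polygon.

\begin{lemma}\label{lem:polytope}
For every stress there is a polytope $P=-P$ whose support function $h$ is linear exactly off the net, with $\nabla h$ jumping across each arc by a vector whose length is the weight of the arc.
If $X$ is polygon-free, then $\dim P=3$.
\end{lemma}

\begin{proof}
Prescribe the jump across an arc to be its weight times the unit normal pointing in the direction of crossing.
By balance, the jumps around each vertex sum to zero.
They therefore define a continuous, convex, piecewise linear function $h$ on $\R^3$.
The function $h(u)-h(-u)$ is linear, so we may take $h$ even.
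If $\dim P<3$, the net contains a half great circle between antipodal vertices, and $X$ contains a polygon.
\end{proof}

When $\dim P=3$, the corners are the facet normals of $P$.
The net is then a union of \emph{chains}, one for each edge of $P$, each a geodesic of length less than $\pi$ between two corners.
The closed \emph{cells} into which the net cuts $S^2$ are the normal cones of the vertices of $P$.

\begin{lemma}\label{lem:exposed}
If $X$ contains a polygon, then some vertex $v$ of the polygon has all its arcs on one closed side of the polygon's great circle.
There are points $v'$ arbitrarily close to $v$ with $d(v',x)<r$ for all $x\in X$.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_{2m}$ be the red and blue vertices of the polygon, in eastward order on the equator.
Suppose that each $z_i$ has an arc $[z_i,w_i]$ entering the northern hemisphere, at angle $\alpha_i\in(0,\pi)$ to the eastward direction.
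The points $w_i$ and $w_{i+1}$ have opposite colors, so a direct computation gives
\[0\ge\ip{w_i}{w_{i+1}}-c=\sin^2\delta\,\big(\sin\alpha_i\sin\alpha_{i+1}-c(1-\cos\alpha_i)(1+\cos\alpha_{i+1})\big).\]
This says that $\tan\frac{\alpha_{i+1}}2\le c\tan\frac{\alpha_i}2$ for all $i$ modulo $2m$, which is impossible because $c<1$.
So some $z_i$ has no northern arc.
Let $v$ be the red one of $\pm z_i$.
Moving $v$ perpendicularly to the equator, toward its side without arcs, lengthens all its arcs.
\end{proof}

It follows that the critical sets are exactly the stressed sets that have a stress positive on every contact and for which every point is a corner.
By Lemma~\ref{lem:exposed} and balance, they are polygon-free.

\subsection{Families}

A \emph{family} $\cF$ is a collection of nonempty finite subsets of a metric space, closed under passing to nonempty subsets.
Let $\cF_p$ be the space of $(p+1)$-tuples whose underlying set lies in $\cF$.
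Define $H_*(\cF)$ to be the total homology of the double complex of singular chains $C_q(\cF_p)$, where the second differential deletes labels.
A map that is a homology isomorphism for each $p$ is an isomorphism on total homology.
We use two standard facts.

\smallskip
(A) Call an open set \emph{good} if all its nonempty finite subsets lie in $\cF$.
\emph{If every member of $\cF$ lies in a good set, then $H_*(\cF)$ is naturally the homology of the simplicial complex $\cF$.}

Indeed, by the theorem on small simplices we may use only tuples of singular $q$-simplices that lie together in a good set.
For fixed $q$, these span the ordered chain complex of a simplicial complex.
That complex deforms by contiguity onto its subcomplex $\cF$ of constant simplices, and the face maps in the $q$ direction are the identity on this subcomplex.

\smallskip
(B) Let $\phi$ be the maximum of finitely many smooth semialgebraic functions on a compact semialgebraic manifold.
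Call a point \emph{stationary} if no tangent vector decreases all the functions attaining the maximum there.
\emph{There are finitely many stationary values.
If none lies in $(a,b)$, then the inclusions $\{\phi\le a\}\subset\{\phi<s\}\subset\{\phi<s'\}$ are homotopy equivalences for $a<s<s'\le b$.}

This is semialgebraic Sard together with the usual deformation lemma.
We apply it to the diameter through $\phi=\max_{i,j}(-\ip{x_i}{x_j})$.

\section{Proof of Theorems~\ref{thm:finite}, \ref{thm:first}, and~\ref{thm:second}}\label{sec:proof}

The proof rests on three claims.

\begin{claim}\label{claim:finite}
For $k\ge0$ and $b<r_{k+1}$, only finitely many congruence classes of polygon-free stressed sets have diameter in $[r_k,b]$.
\end{claim}

\begin{claim}\label{claim:link}
The link of a critical set has finitely generated homology.
\end{claim}

Fix $r\in(0,\pi)$.
Let $\cV\subset\cD$ be the families of subsets of $S^2$ of diameter $<r$ and $\le r$, respectively.
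By Claim~\ref{claim:finite}, we can list the polygon-free stressed sets of diameter $r$, up to congruence, as $\Sigma_1,\dots,\Sigma_\ell$.
Order them so that $i\le j$ whenever $\Sigma_j$ contains a copy of $\Sigma_i$.
Let $\cD^j$ consist of the members of $\cD$ that contain no polygon and no copy of $\Sigma_i$ with $i>j$.
Each $\cD^j_p$ is open in $\cD_p$.
The members of $\cD^j\setminus\cD^{j-1}$ are those whose core is a copy of $\Sigma_j$.

\begin{claim}\label{claim:cross}
We have $H_*(\cD^0,\cV)=0$ and $H_*(\cD,\cD^\ell)=0$.
If $\Sigma_j$ is not critical, then $H_*(\cD^j,\cD^{j-1})=0$.
If $\Sigma_j$ is critical, then $H_*(\cD^j,\cD^{j-1})$ is the abutment of~\eqref{eq:ss}.
\end{claim}

\begin{proof}[Proof of the theorems]
Claim~\ref{claim:finite} gives Theorem~\ref{thm:first}(i).
It also gives, for each $r\in(0,\pi)$, an $\varepsilon>0$ with $r+2\varepsilon<\pi$ and $(r,r+2\varepsilon]\cap\Lambda=\emptyset$.
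By (A) and (B), the maps
\[H_*(\cD)\to H_*(\vr{r+\varepsilon})\to H_*(\vr{r+2\varepsilon})\]
are isomorphisms.
Thus Claims~\ref{claim:link} and~\ref{claim:cross} give Theorem~\ref{thm:second}.

Rounding vertices to a fine finite subset of $S^2$ factors the second map through the homology of a finite complex.
So $\vr{r+\varepsilon}$ has finitely generated homology.
By Theorem~\ref{thm:second}, so does $\vr{r}$.

The complex $\vr{r}$ is simply connected: subdivide the edges of a loop along geodesics, and fill it using a finely triangulated disc in $S^2$.
A simply connected complex with finitely generated homology has the homotopy type of a finite complex~\cite[Proposition~4C.1]{Hatcher}.
For $r\ge\pi$ the complex is contractible.
This proves Theorem~\ref{thm:finite}.

For Theorem~\ref{thm:first}(ii), consider the $s\in[r,r']$ for which $\vr{r}\to\vr{s}$ is a homology isomorphism.
This set is closed under increasing limits.
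By Theorem~\ref{thm:second}, it contains a right neighborhood of each of its points below $r'$.
Hence it contains $r'$, and Whitehead's theorem applies.
\end{proof}

\subsection{Counting arcs}

The next lemma serves for both Claims~\ref{claim:finite} and~\ref{claim:link}.
Let $\delta\in[\delta_0,\frac54]$.
Consider finitely many red and blue points, some \emph{pinned} and the others \emph{free}.
Assume that each free point is at distance at least $\delta$ from all points of the other color.
Suppose we are given positively weighted arcs of length $\delta$ joining opposite colors.
Assume that each arc has a free endpoint, and that the weights are balanced at every free point.

Given $\eta>0$, call a free point \emph{straight} if all its arcs make angle at most $\eta$ with one tangent line.
A \emph{track} is a path of at most $\pi/\delta+1$ arcs whose interior vertices are free and straight, and which turns by at most $2\eta$ at each of them.

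\begin{lemma}\label{lem:count}
Given $\delta_0,\gamma>0$, the following holds for all sufficiently small $\eta$.
If every track lies in a cap of radius $\frac\pi2-\gamma$, then the number of arcs is bounded in terms of $\delta_0$, $\gamma$, $\eta$, and the number of pinned points.
\end{lemma}

\begin{proof}
Implied constants depend only on $\delta_0$ and $\gamma$.

The arcs at a free red point lie in its Voronoi cell among the free red points.
These cells are convex and have disjoint interiors.
If the point is not straight, two of its arcs make an angle in $[\eta,\pi-\eta]$, so they span a triangle of area at least a constant times $\eta$.
The same holds for blue points.
Hence only $O(1/\eta)$ free points are not straight.

A track with $k$ arcs stays within $O(\eta)$ of a geodesic of length $k\delta$.
For small $\eta$, the hypothesis therefore gives $k\delta\le\pi-\gamma$.
By balance, a track can be continued through any straight endpoint.
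So every arc lies on a track whose endpoints are pinned or not straight.
It remains to bound the number of tracks $a=x_0,\dots,x_k=b$ with given $a$, $b$, and $k$.
We use induction on $k$, the case $k=1$ being trivial.

Let $\kappa$ be the largest turning angle of such a track.
Since $k\delta\le\pi-\gamma$, the distance $d(x_0,x_k)$ is a smooth function of the signed turning angles near zero, with maximum $k\delta$ at zero.
Thus $k\delta-d(a,b)=O(\kappa^2)$.
Conversely, cutting across the sharpest turn shortens the track by at least a constant times $\kappa^2$.
So $\kappa$ is comparable to
\[\rho=\sqrt{k\delta-d(a,b)},\]
which is the same for all the tracks being counted.
Again by smoothness, $x_i$ is within $O(\rho)$ of the point dividing $[a,b]$ in the ratio $i:(k-i)$.

If $\rho=0$, the track is unique.
Otherwise fix a small constant $\lambda>0$.
Split the tracks into boundedly many classes, so that corresponding vertices in a class are within $\lambda\rho$ of each other.
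Take one track in a class, with sharpest turn at $x_i$.
Suppose that another track in the class has $x_i'\ne x_i$.
The points $x_{i\pm1}$ lie on the closed side of the bisector of $x_i,x_i'$ that contains $x_i$, and the points $x'_{i\pm1}$ lie on the other closed side.
Hence $x_{i-1},x_i,x_{i+1}$ are all within $\lambda\rho$ of the bisector, which is a great circle.
This forces $\kappa=O(\lambda\rho)$, which is false for small $\lambda$.

So all tracks in the class pass through $x_i$.
The induction hypothesis, applied on both sides of $x_i$, bounds their number.
\end{proof}

\subsection{Rigidity}

For a stress $\omega$ on a tuple $(x_i)$ and real numbers $u_i$, put
\[Q(u)=\sum_{i<j}\omega_{ij}\,(cu_i^2+2u_iu_j+cu_j^2).\]
For vectors $u_i\in\R^3$, sum over coordinates.
By~\eqref{eq:stress}, the linear functions $u_i=\ip{v}{x_i}$ lie in the kernel of $Q$.
Thus, for unit vectors $x_i'$,
\begin{equation}\label{eq:energy}
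Q(x'-x)=Q(x')=2\sum_{i<j}\omega_{ij}\,(c+\ip{x_i'}{x_j'}).
\end{equation}

For $0<\theta<\pi$, let $q_\theta(\alpha,\beta)=(\cos\theta\,(\alpha^2+\beta^2)-2\alpha\beta)/\sin\theta$.
This is the minimum of $\int_0^\theta(g'^2-g^2)$ over functions with end values $\alpha,\beta$, and it is attained only when $g''=-g$.
We use the following result of Lov\'asz~\cite{Lovasz01} and Izmestiev~\cite{Izmestiev}.

\smallskip
\emph{Let a $3$-polytope have unit facet normals $n_i$, and let $\ell_{ij}$ be the length of the edge between adjacent facets $i$ and $j$.
The form $\sum\ell_{ij}\,q_{d(n_i,n_j)}(u_i,u_j)$, which is minus the Hessian of the volume in the support numbers, has exactly one negative eigenvalue.
Its kernel consists of the linear functions $u_i=\ip v{n_i}$.}
\smallskip

If the polytope is centrally symmetric, then even and odd functions are orthogonal for this form.
The form is negative on the support numbers, which are even.
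So it is nonnegative on odd functions, and among them it vanishes only on the linear ones.

\begin{lemma}\label{lem:rigid}
Let $\omega$ be a stress on a polygon-free tuple $x$ of diameter $r$, with every label in its support.
\begin{enumerate}
\item[(a)] If the $x_i$ are distinct, and $d(x_i',x_j')\ge r$ whenever $\omega_{ij}>0$, then $x'$ is congruent to $x$.
\item[(b)] No tuple $x'$ sufficiently close to $x$ has diameter greater than $r$ attained on all pairs with $\omega_{ij}>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Merge labels to obtain a net and a $3$-polytope $P$.
We first show that if $u$ takes a single value at each corner, then $Q(u)\ge0$, with equality only for linear $u$.

Give the blue copy of label $i$ the value $-u_i$.
Then $Q(u)$ is $\frac12\sin\delta$ times the weighted sum of $q_\delta$ over the labeled arcs.
Each label in the interior of a chain is balanced.
So the weights along a chain decompose into weighted labeled paths, whose total weight is the length of the corresponding edge of $P$.
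If the chain has length $\theta$, each path contributes at least $q_\theta$ of its end values, with equality only if $u$ is linear along it.
The result quoted above now proves the assertion.

(a) By~\eqref{eq:energy}, $Q(x')\le0$.
So $x'=Lx$ for a linear map $L$, and all weighted pairs of $x'$ have distance exactly $r$.
The quadratic form $|Lv|^2-|v|^2$ then vanishes on the plane of every arc.
There are at least three such planes, so $L$ is orthogonal.

(b) Suppose that such tuples $x^n$ converge to $x$, with diameters $r^n>r$.
Rotate each to minimize $s_n=|x^n-x|$.
Pass to a subsequence along which $(x^n-x)/s_n\to\xi$.
Then $\xi$ is a unit tangent vector orthogonal to the infinitesimal rotations.
By~\eqref{eq:energy}, $Q(\xi)\le0$ and $r^n-r=O(s_n^2)$.
Therefore
\[\ip{\xi_i}{x_j}+\ip{x_i}{\xi_j}\ge0\quad\text{for every contact }ij.\]
Sum these inequalities against the stress obtained by merging $\omega$ and spreading it evenly over the labels.
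The sum is zero, so equality holds for every pair of labels lying over an arc of the net.
Hence labels at the same corner have the same $\xi_i$.
The first part of the proof gives $\xi=Lx$.
The form $\ip{Lv}{v}$ vanishes on the plane of every arc, so $L$ is skew, and $\xi$ is a rotation.
This is a contradiction.
\end{proof}

\subsection{Finitely many stressed sets: Proving Claim~\ref{claim:finite}}

Consider stresses on polygon-free sets with diameter in $[r_k,b]$.
Scale each stress so that its polytope $P$ has circumradius $1$.

\begin{lemma}\label{lem:fat}
The inradii of these polytopes are bounded below by some $\beta>0$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence with $\delta_n\to\delta$ and $P_n\to K$, where $K=-K$ has dimension $1$ or $2$.
We choose a plane $\Pi$ through $0$ and a great circle $S$ as follows.
If $\dim K=1$, let $\Pi=K^\perp$ and $S=\Pi\cap S^2$.
If $\dim K=2$, let $\nu$ be normal to $K$, and let $z$ be a smooth point of the relative boundary of $K$.
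Let $\Pi$ be spanned by $\nu$ and $z$, and let $S$ pass through $\nu$ and the normal to $K$ at $z$ within the plane of $K$.
In both cases every outer unit normal of $K$ at a point of $K\cap\Pi$ lies on $S$, and the plane of $S$ projects isomorphically onto $\Pi$.

Take planes $\Pi_n\to\Pi$ through $0$ that contain no vertex of $P_n$.
The facets and edges met by the boundary of $P_n\cap\Pi_n$ give a closed walk in the net, invariant under the antipodal map.
Normal cones are upper semicontinuous, so this walk lies within $o(1)$ of $S$.
Its projection to $\Pi_n$ runs through the outer normals of the section, and so winds once around the origin monotonically.
Hence all its arcs advance along $S$ in the same direction, each by $\delta+o(1)$, for a total of $2\pi$.

For large $n$ the walk therefore has $2m$ arcs, where $m\delta=\pi$.
Half of it joins a point to its antipode.
So $m$ is odd, and $m\delta_n>\pi$ because there is no polygon.
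But $\delta$ and $\delta_n$ lie in $(\frac{\pi}{2k+3},\frac\pi{2k+1}]$.
This forces $m=2k+1$ and $m\delta_n\le\pi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:finite}]
We apply Lemma~\ref{lem:count} to the net, with no pinned points.
Consider a track.
Let $\nu$ be the unit normal to the plane of its first arc, and let $z$ be a point on the corresponding edge of $P$.
At each interior vertex of the track, the face of $P$ with that outer normal has all its edges within angle $O(\eta)$ of the line $\R\nu$.
Consequently, the edges of $P$ corresponding to the arcs of the track all lie within $O(\eta)$ of $z+\R\nu$.

Every point $u$ of the track satisfies $\ip u\nu=O(\eta)$.
Hence
\[\beta\le h(u)=\ip zu+O(\eta).\]
For small $\eta$, the track lies in a cap of radius $\arccos(\beta/2)$.
Lemma~\ref{lem:count} now bounds the number of arcs.
So only finitely many graphs of weighted contacts occur.
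If two of our stressed sets have isomorphic graphs, Lemma~\ref{lem:rigid}(a), applied to the one of smaller diameter, shows that they are congruent.
\end{proof}

\subsection{Links: Proving Claim~\ref{claim:link}}

\begin{proof}[Proof of Claim~\ref{claim:link}]
Let $\Sigma$ be critical of diameter $r$.
Every point of $\Sigma$ is a corner, so its arcs positively span the tangent plane.
Hence there is $\rho_0>0$ such that any point of $S^2\setminus\Sigma$ within $\rho_0$ of $\Sigma$ is at distance greater than $r$ from some point of $\Sigma$.

For $s\le r$, let $L(s)$ be the complex of finite sets $Y$ of diameter less than $s$ such that $d(x,y)<s$ for all $x\in\Sigma$ and $y\in Y$.
Thus $L(r)=\Lk(\Sigma)$.
Let $s<r$ be close to $r$, and suppose that $s$ is a stationary value of the largest of these distances, as a function of a tuple $Y$.
Gordan's alternative gives weighted arcs of length $\delta'=\pi-s>\delta$ as in Lemma~\ref{lem:count}, with $\Sigma\cup(-\Sigma)$ pinned.

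Suppose that such an arc $[a',b']$, with $a'$ free, meets an arc $[a,b]$ of the net of $\Sigma$ at $z$.
Here $a$ has the color of $a'$.
Then $d(a',b)+d(a,b')\le\delta'+\delta$, while $d(a',b)\ge\delta'$ and $d(a,b')\ge\delta$.
Equality forces $b=b'$.
If $z\ne b$, it also forces $d(a,a')=\delta'-\delta$, which is impossible once $\delta'-\delta<\rho_0$.
So the new arcs meet the net only at pinned endpoints.

Every track therefore stays in one closed cell of the net.
Such a cell lies in a cap of radius less than $\frac\pi2$.
By Lemma~\ref{lem:count}, the stationary value $s$ is already attained by a tuple of bounded length.
By (B), there are only finitely many such values near $r$.
So (A) and (B) show that $L(s)\to L(r)$ is a homology isomorphism for $s$ close to $r$.
Rounding vertices factors this map through a finite complex.
\end{proof}

\subsection{Crossing a scale: Proving Claim~\ref{claim:cross}}

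We need two lemmas.
For a contact $e=ij$ of a tuple, write $g_e=c+\ip{x_i}{x_j}$.
Near that tuple, $\cD_p$ is defined by the inequalities $g_e\ge0$.

\begin{lemma}\label{lem:local}
Let $x\in\cD_p$ be polygon-free, and let $C$ be the cone of tangent vectors $\xi$ with $dg_e(\xi)\ge0$ for all contacts $e$ of $x$.
Then $H_*(\cD_p,\cD_p\setminus x)\cong H_*(C,C\setminus0)$.
This is $\Z$ in degree $\dim C$ if all contacts are stressed, and it is zero otherwise.
\end{lemma}

\begin{proof}
We may assume that $x$ has a contact.
Use a semialgebraic chart centered at $x$.
On its unit sphere, define
\[\phi_s(\xi)=\min_e g_e(s\xi)/s\quad(s>0),\qquad \phi_0(\xi)=\min_e dg_e(\xi).\]
We claim that, for small $s_0$ and $\varepsilon_0$, the function $-\phi_s$ has no stationary value in $(0,\varepsilon_0]$ when $0\le s\le s_0$.

At a stationary point $\xi$ with such a value, some convex combination of the active gradients $\nabla g_e(s\xi)$ is a multiple of $\xi$.
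Pairing with $\xi$ shows that the multiplier is $\phi_s(\xi)+O(s)$, which is small.
There are finitely many sets of contacts, so for small $s_0,\varepsilon_0$ the active set supports a stress at $x$.
For $s>0$, this contradicts Lemma~\ref{lem:rigid}(b), applied to the support of that stress.
For $s=0$, it contradicts the negativity of all active $dg_e(\xi)$.

By (B), the inclusions among $\{\phi_s\ge0\}$ and the sets $\{\phi_s>-\varepsilon\}$ with $0<\varepsilon\le\varepsilon_0$ are homotopy equivalences.
Since $\phi_s\to\phi_0$ uniformly, for small $s$ we have
\[\{\phi_s>-\tfrac14\varepsilon_0\}\subset\{\phi_0>-\tfrac12\varepsilon_0\}\subset\{\phi_s>-\tfrac34\varepsilon_0\}\subset\{\phi_0>-\varepsilon_0\}.\]
It follows that $\{\phi_s\ge0\}\simeq\{\phi_0\ge0\}$.
The local conic structure of semialgebraic sets gives the first assertion.
By Farkas' lemma, $C$ is a linear subspace exactly when all contacts are stressed, and this gives the second.
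\end{proof}

We use Lemma~\ref{lem:local} as follows.
Let $Z$ be a closed semialgebraic subset of $\cD^j_p$ in which every tuple has an unstressed contact.
Then
\begin{equation}\label{eq:delete}
H_*(\cD^j_p,\cD^j_p\setminus Z)=0.
\end{equation}
Indeed, triangulate $\cD_p$ compatibly with these sets, and delete the open simplices of $Z$ in order of increasing dimension.
Each has an acyclic link, so no deletion changes the homology.

Write $N_\rho(X)$ for the open $\rho$-neighborhood of $X$.
For families $\cF'\subset\cF$ on $S^2$, let $H_*(\cF,\cF';U)$ be the relative homology computed using only subsets of $U$.

\begin{lemma}\label{lem:LG}
Suppose that for every $X\in\cF$ and $\rho>0$ there is $\rho'\in(0,\rho)$ such that
\[H_*(\cF,\cF';N_{\rho'}(X))\to H_*(\cF,\cF';N_\rho(X))\]
is zero.
Then $H_*(\cF,\cF')=0$.
\end{lemma}

\begin{proof}
Take a relative cycle of degree $n$.
The point sets occurring in it, together with their nonempty subsets, form a subset $\mathcal K$ of $\cF$ that is compact in the Hausdorff metric.
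By compactness, $\rho'$ can be chosen uniformly for $X\in\mathcal K$.
Choose $\rho_n>\dots>\rho_0>\rho_{-1}>0$ so that, for all $X\in\mathcal K$, relative cycles in $N_{2\rho_{i-1}}(X)$ bound in $N_{\rho_i}(X)$.

Subdivide the cycle until its singular simplices have diameter less than $\rho_{-1}$.
For each of these simplices $\sigma$, and each iterated face in either direction, choose a point set $X_\sigma$ occurring in it.
By induction on the total degree $i$ of $\sigma$, we find relative chains $k(\sigma)$ in $N_{\rho_i}(X_\sigma)$ with $\partial k(\sigma)=\sigma-k(\partial\sigma)$.
This is possible because the right side is a relative cycle in $N_{2\rho_{i-1}}(X_\sigma)$.
(We put $k(\sigma)=0$ when $\sigma$ lies in $\cF'$.)
Applying $k$ to the subdivided cycle shows that it bounds.
\end{proof}

To check the hypothesis of Lemma~\ref{lem:LG}, we modify the inclusion $N_{\rho'}(X)\to N_\rho(X)$ in two ways.
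A \emph{flow} is a homotopy that preserves both families.
A \emph{jump} sends the disc around a point $v\in X$ to a single point $v'$, and fixes the other discs.
We require $v'$ to be at distance less than $r$ from every point of $N_{\rho'}(X)$.
Adding $v'$ to a set then creates no contact, and so preserves each of the families used below.
The prism operator shows that a jump induces the same map on homology as the inclusion.

\begin{proof}[Proof of Claim~\ref{claim:cross}]
Every tuple in the closed subset $\cD^0_p\setminus\cV_p$ of $\cD^0_p$ has a contact but no stress.
So~\eqref{eq:delete} gives $H_*(\cD^0,\cV)=0$.

\smallskip\noindent\emph{Polygons.}
We check the hypothesis of Lemma~\ref{lem:LG} for $(\cD,\cD^\ell)$ by induction on the number of contacts of $X$.
If $X$ is polygon-free, then a small neighborhood of $X$ contains no polygon, and the relative homology there is zero.
Otherwise, Lemma~\ref{lem:exposed} provides $v\in X$ and a point $v'$ within $\rho/2$ of $v$.
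The set $X'=(X\setminus\{v\})\cup\{v'\}$ has fewer contacts than $X$.
For small $\rho'$, the jump from $v$ to $v'$ maps $N_{\rho'}(X)$ into $N_{\rho'}(X')$.
The induction hypothesis for $X'$ and $\rho/2$ completes the step.
Hence $H_*(\cD,\cD^\ell)=0$.

\smallskip\noindent\emph{Removing unstressed contacts.}
Let $\Sigma=\Sigma_j$.
If $\Sigma$ has an unstressed contact, then so does every member of $\cD^j\setminus\cD^{j-1}$, and~\eqref{eq:delete} gives $H_*(\cD^j,\cD^{j-1})=0$.
So assume that $\Sigma$ has a stress positive on every contact, and fix its net.

Choose $\rho_0>0$ small, depending on $\Sigma$.
Delete from $\cD^j$ those members of $\cD^j\setminus\cD^{j-1}$ in which some point at distance at least $\rho_0$ from the core has a contact.
What remains is a family $\cG\supset\cD^{j-1}$.
The core varies continuously on $\cD^j_p\setminus\cD^{j-1}_p$, so the deleted set is closed in $\cD^j_p$.
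By~\eqref{eq:delete},
\[H_*(\cD^j,\cD^{j-1})\cong H_*(\cG,\cD^{j-1}).\]
For small $\rho_0$, every $X\in\cG\setminus\cD^{j-1}$ has two further properties.
Each of its arcs is close to an arc of the core.
No point outside the core lies within $\rho_0$ of a red corner.

\smallskip\noindent\emph{Case 1: some point of $\Sigma$ is not a corner.}
We apply Lemma~\ref{lem:LG} to $(\cG,\cD^{j-1})$.
Near a member of $\cD^{j-1}$ the two families agree.
So let $X\in\cG$ have core $\Sigma$.

There is an infinitesimal motion of $X\setminus\Sigma$, with $\Sigma$ fixed, that shortens every contact having an endpoint outside $\Sigma$.
Otherwise Gordan's alternative gives weights on these contacts that are balanced at every point outside $\Sigma\cup(-\Sigma)$.
Start at such a point on a weighted arc.
Follow weighted arcs in both directions along the nearby chain until reaching points of $\Sigma\cup(-\Sigma)$.
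This happens no later than at the corners ending the chain.
We obtain a path of $t$ arcs between two points of the chain at distance $t\delta<\pi$.
This path must be part of the chain itself, a contradiction.

Extend the motion to a vector field on small discs around the points of $X$, equal to zero on the discs around $\Sigma$.
On sets close to $X$, its flow for a short positive time removes all contacts involving the other discs, and changes nothing else about the contacts.
In particular it preserves cores, and hence preserves $\cG$ and $\cD^{j-1}$.

After this flow, a point $v\in\Sigma$ that is not a corner has only its two opposite arcs.
Pushing $v$ slightly sideways lengthens both.
So, after shrinking $\rho'$, we can make a jump at $v$.
The resulting sets have contacts only near $\Sigma\setminus\{v\}$, so they lie in $\cD^{j-1}$.
Thus $H_*(\cG,\cD^{j-1})=0$.

\smallskip\noindent\emph{Case 2: $\Sigma$ is critical.}
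Write $\Gamma=\Gamma_\Sigma$ and $f=f(\Sigma)$.
The members of $\cG\setminus\cD^{j-1}$ are now the sets $g(\Sigma\cup Y)$ with $g\in\Or$ and $Y\in\Lk(\Sigma)\cup\{\emptyset\}$.

Let $\cJ$ be the family on the disjoint union $\Sigma\sqcup A_\Sigma$ given by the join of the full simplex on $\Sigma$ with $\Lk(\Sigma)$.
Let $\cJ'$ consist of its members that do not contain $\Sigma$.
By (A),
\[H_i(\cJ,\cJ')\cong\widetilde H_{i-|\Sigma|}(\Lk(\Sigma)).\]

Let $\tau_0\in(S^2)^\Sigma$ be the inclusion.
The group $\Or$ acts freely near $\tau_0$, and $\Gamma$ acts on $(S^2)^\Sigma$ by conjugation, fixing $\tau_0$.
Take a small $\Gamma$-invariant slice to the $\Or$-orbit at $\tau_0$.
Let $T$ be the set of tuples of diameter at most $r$ in this slice.
By Lemma~\ref{lem:local}, $H_*(T,T\setminus\tau_0)$ is $\Z$ in degree $f$.
Consider the pairs
\begin{equation}\label{eq:model}
\Or\times_\Gamma\big((T,T\setminus\tau_0)\times(\cJ_p,\cJ'_p)\big).
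\end{equation}
Their total homology is that of a bundle pair over $\Or/\Gamma$, and its Serre spectral sequence is~\eqref{eq:ss}.
It remains to compare them with $(\cG_p,\cD^{j-1}_p)$.

Restrict~\eqref{eq:model} to the open set of triples $(g,\tau,y)$ for which each entry of $y$ in $A_\Sigma$ is at distance less than $r$ from all points of $\tau$.
This condition holds when $\tau=\tau_0$, so by excision the relative homology is unchanged.
Map such a triple to the tuple obtained from $y$ by replacing each entry $x\in\Sigma$ with $\tau(x)$ and then applying $g$.
For $T$ small, this is a map of pairs into $(\cG_p,\cD^{j-1}_p)$, and it commutes with deleting labels.
It takes the complement of the subspace in~\eqref{eq:model} homeomorphically onto $\cG_p\setminus\cD^{j-1}_p$.

The space $\cJ_p\setminus\cJ'_p$ splits into open and closed pieces, indexed by a set $I$ of labels together with a surjection $I\to\Sigma$.
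The group $\Gamma$ permutes these pieces freely.
Fix a piece, and choose one representative label for each point of $\Sigma$.
Let $T_I$ be the set of nearby tuples in $(S^2)^I$, of diameter at most $r$, whose representatives lie in $T$.
Near this piece, $\cG_p$ is an open subset of $\Or\times T_I\times(S^2)^{p+1-|I|}$.
Our map is the product of the identity maps with the diagonal $T\to T_I$.

All points of $\Sigma$ are corners, so a first-order motion preserving all contacts moves coincident labels together.
By Lemma~\ref{lem:local}, the local homology of $T_I$ is therefore also $\Z$ in degree $f$.
The diagonal has a left inverse, given by forgetting labels, and so it is an isomorphism on local homology.
Excision and the K\"unneth formula show that our map of pairs is a homology isomorphism for each $p$.
This completes the proof.
\end{proof}

\subsection{Proof of the corollary}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
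A stressed set that contains a polygon has diameter $r_k$ for some $k$.
So Claim~\ref{claim:finite} shows that $\Lambda\cap[r_k,b]$ is finite for every $b<r_{k+1}$.
By~\cite[Theorem~D]{MW}, each $r_{k+1}$ is a limit from below of elements of $\Lambda$.
Hence each $\Lambda\cap[r_k,r_{k+1})$ has order type $\omega$.
The last assertion follows from Theorem~\ref{thm:first}(ii).
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[The tetrahedron]
Here $f=0$, the link is empty, and $\Or/\Gamma_\Sigma\cong\mathrm{SO}(3)/A_4$.
So~\eqref{eq:ss} is the homology of $\mathrm{SO}(3)/A_4$ shifted by three.
This agrees with the passage from $S^2$ to $S^2*\mathrm{SO}(3)/A_4$ in~\cite{Katz91,AAF}.
\end{example}

\begin{example}[Pyramids]
There are stressed pyramids over all regular odd polygons, with diameters increasing to $2\pi/3$~\cite[Example~2.7]{KMW}.
Their nets tile the sphere by rhombi.
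Each base vertex has three arcs, no two of them opposite, so every stress is positive on every contact.
Thus a pyramid $\Sigma$ is critical and contains no smaller stressed set.

A point of a rhombus at distance at least $\delta$ from both blue vertices is a red vertex.
So $\Lk(\Sigma)$ is empty, and $\Sigma$ lies in no larger set of the same diameter.
We may therefore place $\Sigma$ either first or last in the filtration, and its term is a nonzero direct summand of the relative homology.

Consequently, the inclusions fail to be homotopy equivalences at infinitely many scales below $2\pi/3$.
The single increasing sequence of critical scales proposed in~\cite[Conjecture~1.4]{ABV} must be replaced by a longer well-ordered set, as in Corollary~\ref{cor:order}.
\end{example}

\begin{example}[An antiprism]
Color the vertices of a uniform octagonal prism inscribed in $S^2$ alternately red and blue.
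The red vertices form a critical square antiprism of diameter about $138.1^\circ$, whose polytope is an octagonal bipyramid.
Its link contains both poles.
So critical sets are more general than the strongly self-dual polytopes considered in~\cite[Question~4]{ABV}.
\end{example}

\section{Conclusion}\label{sec:conclusion}

Our results do not identify the individual homotopy types of $\vr{r}$, and they say nothing about $S^n$ for $n\ge3$.
We close with three questions.

\begin{question}
Which critical sets actually change the homotopy type?
In particular, do such changes accumulate at $r_k$ for every $k\ge2$?
\end{question}

\begin{question}
How does the smallest dimension of a CW complex homotopy equivalent to $\vr{r}$ grow as $r\to\pi$ along the scales $r_k$?
The bounds in Lemma~\ref{lem:count} are far from sharp.
\end{question}

\begin{question}
Does Theorem~\ref{thm:finite} hold for $S^3$?
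Both the Maxwell correspondence and the bisector argument in Lemma~\ref{lem:count} use that the sphere is two-dimensional.
\end{question}

\end{document}
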